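\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Db}{{\rm D}^{\rm b}}
\newcommand{\IC}{{\mathbb C}}
\newcommand{\IH}{\widetilde{\mathbb H}}
\newcommand{\IQ}{{\mathbb Q}}
\newcommand{\IR}{{\mathbb R}}
\newcommand{\IZ}{{\mathbb Z}}
\newcommand{\ke}{{\mathcal E}}
\newcommand{\kf}{{\mathcal F}}
\newcommand{\km}{{\mathcal M}}
\newcommand{\ko}{{\mathcal O}}
\newcommand{\kp}{{\mathcal P}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\Ext}{{\rm Ext}}
\newcommand{\Pic}{{\rm Pic}}
\newcommand{\Br}{{\rm Br}}
\newcommand{\rk}{{\rm rk}}

\begin{document}
\title{C\u{a}ld\u{a}raru's Conjecture for K3 Fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\pagestyle{plain}

The purpose of this note is to carry the twisted derived Torelli
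theorem of Huybrechts and Stellari \cite{HS2} from K3 surfaces to
threefolds fibred in K3 surfaces. The derived category of such a
threefold turns out to be determined by the Mukai lattice of one
smooth fibre together with its monodromy. The singular fibres may be
reducible, non-reduced or multiple.

By a \emph{K3 fibration} we mean a projective surjective morphism
$\pi:X\to C$ from a smooth complex threefold to a smooth
quasi-projective curve, such that the general fibre is a K3 surface
and $\omega_X$ is nef on the fibres. K3-fibred Calabi--Yau threefolds
and projective Kulikov models are examples. For $\alpha\in\Br(X)$ the
twisted Mukai lattices of the smooth fibres form a variation of Hodge
structures $\IH(X,\alpha)$, recalled in Section \ref{Ex}. An
\emph{equivalence over $C$} is a Fourier--Mukai equivalence whose
kernel lives on the fibre product over $C$.

We call $\alpha$ \emph{topologically trivial on the fibres} if its
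class in $H^3(X_t,\IZ)$ is zero for all $t\in C$. This holds for
$\alpha=1$ and for any class given by a B-field on $X$. It is no
condition on a fibre with torsion free $H^3$, e.g.\ one that is smooth
or has a single node.

\begin{theorem}\label{main}
Let $X\to C$ and $X'\to C$ be K3 fibrations with Brauer classes
$\alpha$ and $\alpha'$, where $\alpha$ is topologically trivial on the
fibres. Then every orientation preserving Hodge isometry
$$g:\IH(X,\alpha)\cong\IH(X',\alpha'),$$
defined over a Zariski open dense subset of $C$, is induced by an
equivalence $\Db(X,\alpha)\cong\Db(X',\alpha')$ over $C$.
\end{theorem}

For constant fibrations this is C\u{a}ld\u{a}raru's conjecture in the
form proved in \cite{HS2}. The orientation condition is necessary,
since all equivalences of twisted K3 surfaces satisfy it \cite{HMS,R}.
One thus obtains a criterion.

\begin{corollary}\label{crit}
For $(X,\alpha)$ and $(X',\alpha')$ as in the theorem, the following
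are equivalent.

{\rm i)} There is an equivalence $\Db(X,\alpha)\cong\Db(X',\alpha')$
over $C$.

{\rm ii)} The twisted derived categories of the generic fibres are
equivalent over the function field $\IC(C)$.

{\rm iii)} For one $t\in C$ with $X_t$ and $X'_t$ smooth, there is an
orientation preserving Hodge isometry of their twisted Mukai lattices
that commutes with monodromy.
\end{corollary}

By base change, these conditions imply that the singular fibres are
derived equivalent too. In particular, the derived category of the
central fibre of a projective Kulikov model only depends on the
derived category of the generic fibre. Applied to $X=X'$, the theorem
shows that a finite index subgroup of an integral orthogonal group of
signature $(2,\rho)$ is realized by autoequivalences of any K3-fibred
Calabi--Yau threefold. Here $\rho$ is the Picard number of the generic
fibre. In Kodaira dimension one the fibration is intrinsic and the
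statement becomes absolute.

\begin{corollary}\label{kod}
Let $X$ be a smooth projective minimal threefold of Kodaira dimension
one whose Iitaka fibration $X\to C$ has K3 fibres. A smooth projective
variety $X'$ satisfies $\Db(X)\cong\Db(X')$ if and only if it admits a
K3 fibration $X'\to C$ with an orientation preserving Hodge isometry
$\IH(X)\cong\IH(X')$.
\end{corollary}

Bridgeland and Maciocia \cite{BrM} showed that fine relative moduli
spaces of relative dimension two on a K3 fibration are smooth and
derived equivalent to it. Toda \cite{T} described the partners of the
threefolds in Corollary \ref{kod} by such moduli spaces and flops when
all fibres are reduced and irreducible. That non-fine moduli problems
on threefolds lead to twisted sheaves on non-projective small
resolutions was observed by C\u{a}ld\u{a}raru \cite{C}. We use the
method of \cite{BrM,BKR}, Bridgeland's theorem on flops \cite{Br} and,
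on a single fibre, the arguments of \cite{HS2}, which go back to Mukai
\cite{Mu} and Orlov \cite{O}.

Two further ingredients are needed. First, properly semistable sheaves
on the special fibres are removed by a stability condition taken from
topological rather than algebraic K-theory. This is the only place
where the assumption on $\alpha$ enters, and we do not know whether
that assumption can be dropped. Second, the proof in \cite{HS2} uses
spherical twists along $(-2)$-curves, which in a fibration are
permuted by monodromy and degenerate on the singular fibres. We avoid
them by factoring $g$ into isometries that come from line bundles and
from stable sheaves of positive rank. Nothing is claimed about
equivalences of Calabi--Yau threefolds that do not respect a fibration.

As in \cite{HS2}, the existence of stable sheaves is provided by the
following result. Stability of a twisted sheaf $E$ always refers to
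the polynomial $\chi(E\otimes G^\vee(n))$, for a fixed polarization
and a fixed locally free twisted sheaf $G\ne0$.

\begin{theorem}{\bf (Yoshioka)}\label{Yosh}
Let $(S,\alpha)$ be a polarized twisted K3 surface and $v$ a primitive
isotropic algebraic Mukai vector of positive rank. Assume that all
semistable sheaves with vector $v$ are stable. Then their moduli space
$M(v)$ is a K3 surface, and the twisted universal sheaf defines an
equivalence $\Db(M(v),\gamma)\cong\Db(S,\alpha)$ for some Brauer class
$\gamma$.
\end{theorem}

For a generic polarization this is in \cite{Y}. The form stated here
follows from \cite[Sect.\ 6, 7]{BM}, applied near the large volume
limit.

Section \ref{Ex} collects the basic equivalences, Section \ref{Sing}
treats the singular fibres, and Section \ref{Proof} proves Theorem
\ref{main}. The corollaries are deduced in the last section.

\section{Examples}\label{Ex}

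Let $X\to C$ be a K3 fibration. Its canonical bundle is the pull-back
of a line bundle on $C$ (see Section \ref{Compl}). Fix a gerbe
representing $\alpha$ and a locally free $\alpha$-twisted sheaf $G$.
On a smooth fibre $X_t$ choose a topological $\alpha$-twisted line
bundle $L$ and put
$$\widetilde H(X_t,\alpha,\IZ):=
\exp\big({\rm c}_1(L\otimes G^\vee)/\rk\,G\big)\cdot H^*(X_t,\IZ)
\subset H^*(X_t,\IQ).$$
This lattice does not depend on $L$. It inherits the Mukai pairing
$$\langle(n,x,s),(n',x',s')\rangle=x.x'-ns'-n's,$$
the usual Hodge structure of weight two and the natural orientation of
the four positive directions. Letting $t$ vary gives $\IH(X,\alpha)$.
By \cite[Sect.\ 3]{HS2} the fibres are isomorphic to the lattices
$\widetilde H(X_t,B,\IZ)$ of \cite{HS1}, and the Mukai vector becomes
$$v(E)={\rm ch}(E\otimes G^\vee)\cdot
{\rm ch}(G\otimes G^\vee)^{-1/2}\cdot{\rm td}(X_t)^{1/2}.$$
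An equivalence $\Phi$ over $C$ restricts to equivalences of the smooth
fibres. Their actions on cohomology vary flatly and form a Hodge
isometry $\Phi_*$.

\medskip

i) The shift acts by $-{\rm id}$. The tensor product with a line
bundle of class $\ell$ on $X$ acts by multiplication with $e^\ell$.

\medskip

ii) Let $\beta_1,\beta_2$ be two gerbes on a smooth algebraic space
$Y$ that are identified on a dense open subset. The identification is
a $\beta_2\beta_1^{-1}$-twisted line bundle on this subset. The double
dual of a coherent extension is a twisted line bundle on $Y$. So the
identification extends to an equivalence
$\Db(Y,\beta_1)\cong\Db(Y,\beta_2)$.

\medskip

iii) Let $Y_1\to Z\leftarrow Y_2$ be a flop of smooth
three-dimensional algebraic spaces over $C$. By this we mean that both
maps are isomorphisms outside a finite set $\Sigma\subset Z$ and that,
\'etale locally at $\Sigma$, the diagram is a flop of smooth
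quasi-projective threefolds. For such a flop the structure sheaf of
the fibre product defines an equivalence \cite{Br,Ch}.

Now let $\beta_1$ be a Brauer class on $Y_1$. It is trivial over an
\'etale neighbourhood $W$ of $\Sigma$. Indeed, the fibres have
dimension at most one, so their $H^2(-,\mu_n)$ is generated by line
bundles, and these extend over the henselization of $Z$. Gluing
$\beta_1$ over $Z\setminus\Sigma$ to the trivial gerbe over $W$ gives
a gerbe $\beta_2$ on $Y_2$. Likewise, the diagonal over
$Z\setminus\Sigma$ and the structure sheaf of the fibre product over
$W$ glue to a twisted kernel. Whether the adjunction maps are
isomorphisms can be tested \'etale locally on $Z$. Hence
$\Db(Y_1,\beta_1)\cong\Db(Y_2,\beta_2)$, by an equivalence that is the
identity over $Z\setminus\Sigma$.

\medskip

iv) Let $\Phi$ be the equivalence of Theorem \ref{Yosh}, let $H$ be
the polarization, and define $c$ by $(0,H,c)\in v^\perp$. Then the
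degree two part of $\Phi_*^{-1}(0,H,c)$ is, up to sign, a nef class on
$M(v)$.

Indeed, the determinant line bundle attached to $u\in v^\perp$ is up
to sign the degree two part of $\Phi_*^{-1}(u)$. If $P$ denotes the
Hilbert polynomial, the ample classes provided by the GIT construction
\cite{Si} are attached to
$$u=P(n)\,v(G(-m))-P(m)\,v(G(-n)),\qquad m\gg n\gg0.$$
Divide by $m^2$ and let $m\to\infty$, then divide by $n$ and let
$n\to\infty$. The limit is a non-zero multiple of $(0,H,c)$.

\section{The singular fibres}\label{Sing}

We keep the assumptions of Theorem \ref{main} on $(X,\alpha)$ and
$(X',\alpha')$. Stability on the fibres of $X'$ is defined by a
relatively ample line bundle $H'$ and a locally free twisted sheaf
$G'$.

\begin{proposition}\label{ext}
Let $U\subset C$ be Zariski open and dense. Let $\ke$ be an
$\alpha^{-1}\boxtimes\alpha'$-twisted sheaf on $X_U\times_UX'_U$, flat
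over $X_U$, such that all $\ke_x$ are stable and $\ke$ defines an
equivalence $\Db(X_U,\alpha)\cong\Db(X'_U,\alpha')$. Then, after
shrinking $U$, this equivalence extends to an equivalence
$\Db(X,\alpha)\cong\Db(X',\alpha')$ over $C$.
\end{proposition}

\begin{proof}
Let $P$ be the Hilbert polynomial of the $\ke_x$. Inside the stack of
semistable twisted sheaves on the fibres of $X'\to C$ (see
\cite{Si,Y,L}), let $\km$ be the reduced closure of the locus of the
$\ke_x$. It is irreducible, and it has a GIT quotient $M$ that is
projective over $C$. As $\ke$ defines an equivalence, the classifying
map of $\ke$ is injective and unramified. It is also proper over $U$,
so $M_U=X_U$.

\medskip

{\bf 1st step.} We attach an integer $\theta(F)$ to sheaves near a
missing fibre. Fix $t\in C\setminus U$ and a small disk $\Delta\ni t$.
Since $X_\Delta$ retracts onto $X_t$, it carries a topological
$\alpha$-twisted line bundle $L$. Extend the kernel of the inverse
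equivalence over $U$ in any way to a bounded complex on $X'\times_CX$.
This gives a functor $\Theta:\Db(X',\alpha')\to\Db(X,\alpha)$.

Let $F$ be a twisted sheaf on a fibre $X'_s$, $s\in\Delta$. Then
$\Theta(F)$ is represented by a finite complex of twisted vector
bundles that is exact off the compact set $X_s$. Tensored with
$L^\vee$ it becomes a complex of ordinary topological vector bundles,
hence a class in the compactly supported K-theory of the complex
manifold $X_\Delta$. Let $\theta(F)\in\IZ$ be its push-forward to a
point.

The function $\theta$ is additive and, by homotopy invariance, locally
constant in flat families. Moreover $\Theta(\ke_x)=k(x)$, so
$\theta(\ke_x)=1$. Therefore $\theta(E)=1$ for all $E\in\km$ over
$\Delta$.

If $F$ has Hilbert polynomial $\lambda P$, put
$w(F):=\theta(F)-\lambda$. Then $w(E)=0$ for $E\in\km$, whereas
\begin{equation}\label{nonzero}
w(F)\ne0\quad\text{if }0<\lambda<1.
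\end{equation}
Call $E\in\km$ over $t$ \emph{$\theta$-stable} if $w(F)<0$ for all
subsheaves $0\ne F\subsetneq E$ with the same reduced Hilbert
polynomial as $E$. We make such a choice at each of the finitely many
points of $C\setminus U$. Over $U$ all points of $\km$ are declared
$\theta$-stable.

Any non-zero map between $\theta$-stable sheaves is an isomorphism.
Otherwise its image would have $w<0$ as a proper subsheaf and $w>0$ as
a proper quotient.

\medskip

{\bf 2nd step.} We show that the $\theta$-stable sheaves form a
$\mathbb G_m$-gerbe over an algebraic space $Y$, and that $Y\to M$ is
projective \'etale locally on $M$.

Let $m\in M_t$ correspond to the polystable sheaf
$E=\bigoplus F_i\otimes V_i$, with automorphism group
$\Gamma=\prod{\rm GL}(V_i)$. By Luna's slice theorem \cite{Lu1}, there
is an \'etale neighbourhood $W=S/\!\!/\Gamma$ of $m$ with
$\km_W=[S/\Gamma]$. Here $S$ is affine and $E$ corresponds to a fixed
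point $s_0$.

Up to conjugation, only finitely many subsets occur as the fixed locus
$S_t^\nu$ of a one-parameter subgroup $\nu$ on the fibre $S_t$. By
\cite{Lu2}, a connected component of $S_t^\nu$ that does not contain
$s_0$ has closed image in $W$, and this image misses the base point.
After shrinking $W$ we may thus assume that all $S_t^\nu$ are
connected, and that $W$ lies over $U\cup\{t\}$.

A suitable multiple of the numbers $-w(F_i)$ defines a character
$\chi=\prod\det_{V_i}^{n_i}$ of $\Gamma$. It is trivial on the
scalars, because $w(E)=0$. For $s\in S_t$, a one-parameter subgroup
$\nu$ having a limit at $s$ gives a filtration $F^\bullet$ of the
sheaf $E_s$ by subsheaves of the same reduced Hilbert polynomial.
Every such filtration arises in this way, since the corresponding
degeneration is constant in $M$.

The associated graded sheaf is a point of the connected set $S_t^\nu$.
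Its graded pieces therefore deform to the weight spaces of $\nu$ on
$E$, and have the same values of $w$. It follows that
$\langle\chi,\nu\rangle$ is a positive multiple of $-\sum_jw(F^j)$. By
the numerical criterion \cite[Sect.\ 2]{Ki} and (\ref{nonzero}), the
notions $\chi$-semistable, $\chi$-stable and $\theta$-stable coincide
on $S_t$. Over $U$ there are no non-trivial filtrations, so all points
are $\chi$-stable. Hence the $\theta$-stable locus is open, and
$Y_W=S/\!\!/_\chi\Gamma$ is projective over $W$.

Thus $Y$ is integral, three-dimensional and proper over $C$, with
$Y_U=X_U$. It carries a gerbe $\beta$ extending $\alpha|_{X_U}$ and a
twisted universal sheaf $\kf$ extending $\ke$.

\medskip

{\bf 3rd step.} We show that $Y$ is smooth and that $\kf$ defines an
equivalence $\Phi:\Db(Y,\beta)\cong\Db(X',\alpha')$. The argument is
that of \cite{BrM,BKR}. We recall it to make clear that $Y$ need not
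be projective.

View $\kf$ as a sheaf on $Y\times X'$. It is flat over $Y$, hence
perfect, and its support is proper over both factors. Let $\Psi$ be
the left adjoint, with kernel $\kf^\vee\otimes\omega_{X'}[3]$. Note
that $\kf_y\otimes\omega_{X'}\cong\kf_y$. By the first step and Serre
duality, $\Ext^i_{X'}(\kf_y,\kf_{y'})=0$ for $y\ne y'$ unless $i=1,2$.

Off the diagonal of $Y\times Y$, these groups are therefore locally
computed by a two-term complex of vector bundles that is generically
exact. The locus where it is not exact is a divisor or empty. But this
locus is contained in $\bigcup_{t\notin U}Y_t\times Y_t$, which has
codimension two. So it is empty.

Consequently, $Q_y:=\Psi(\kf_y)$ is supported at $y$, and it is
locally a complex of free modules in degrees $-3,\ldots,0$. The
adjunction map $Q_y\to k(y)$ induces an isomorphism on $\Hom(-,k(y))$.
On $\Ext^1(-,k(y))$ it induces the Kodaira--Spencer map, which is
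injective because $Y$ is a subspace of the moduli space of simple
sheaves. Hence $H^0(Q_y)\cong k(y)$.

Now we use the following form of the intersection theorem \cite{BI}.
If a Noetherian local $\IC$-algebra of dimension $d$ admits a finite
free complex in degrees $-d,\ldots,0$ with cohomology of finite length
and $H^0$ the residue field, then the ring is regular and the complex
has no other cohomology. Thus $Y$ is smooth and $Q_y\cong k(y)$ for
all $y$, so $\Phi$ is fully faithful.

Let $\Phi^R$ be the right adjoint. For $x\in X'$ consider the triangle
$$\Phi\Phi^Rk(x)\to k(x)\to A.$$
Then $\Hom^*(\kf_y,A)=0$ for all $y$. By Serre duality also
$\Hom^*(A,\kf_y)=0$, i.e.\ $\Psi(A)=0$, so the triangle splits. As the
support of $\kf$ maps onto $X'$, the first term is non-zero. Hence
$A=0$, and $\Phi$ is an equivalence.

The kernels of its two adjoints are then isomorphic, which means
$\kf\otimes\omega_Y\cong\kf\otimes\omega_{X'}$. As all $\kf_y$ are
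simple, it follows that $\omega_Y$ is a pull-back from $C$.

\medskip

{\bf 4th step.} It remains to compare $Y$ with $X$. We use that
birational relative minimal models of threefolds are connected by
flops, and that flops preserve smoothness \cite{Ko2},
\cite[Ch.\ 6]{KM}.

Let $\overline M$ be the normalization of $M$. By the third step,
$Y\to\overline M$ is a crepant resolution, so $\overline M$ has
canonical singularities. Choose a projective $\IQ$-factorial
terminalization $Y^+\to\overline M$. It is a minimal model over $C$
birational to $X$. Hence it is connected to $X$ by flops over $C$, and
it is smooth.

A Du Val singularity has only one crepant resolution, so $Y$ and $Y^+$
agree outside finitely many points of $\overline M$. Over a suitable
\'etale neighbourhood of such a point both are projective by the
second step. There they are connected by flops in curves lying over
that point. Gluing with the complement, we see that $Y$ is obtained
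from $Y^+$, and hence from $X$, by flops in the sense of example iii).

Only finitely many fibres are affected, and we remove their base
points from $U$. Examples iii) and ii) yield an equivalence
$\Db(X,\alpha)\cong\Db(Y,\beta)$ over $C$ that is the identity over
$U$. Its composition with $\Phi$ is the required extension.
\end{proof}

\section{The proof}\label{Proof}

In this section all isometries are orientation preserving Hodge
isometries of variations over a dense open subset of $C$. We say that
an isometry \emph{lifts} if it is induced by an equivalence over $C$.

Let $V\subset H^2(X_t,\IQ)$ be the image of $\Pic(X)_\IQ$, and let
$A\subset V_\IR$ be the image of the relatively ample cone. It is a
non-empty open cone. The flat sections of $\IH(X,\alpha)_\IQ$ of type
$(1,1)$ form the non-degenerate space $N=\IQ\oplus V\oplus\IQ$. Define
$V',A',N'$ in the same way for $X'$. Any isometry $g$ maps $N$ onto
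$N'$.

The \emph{rank} $r=r(g)$ is the degree zero component of $g(0,0,1)$.
If $r\ne0$, then $g(0,0,1)=re^a$ and $g^{-1}(0,0,1)=re^b$ with
$a\in V'$ and $b\in V$. Consequently,
\begin{equation}\label{bruhat}
g=e^a\circ j\circ e^{-b},\qquad
j(n,x,s)=\big(rs,\,-{\rm sgn}(r)\rho_g(x),\,n/r\big),
\end{equation}
for a rational Hodge isometry $\rho_g$ of the second cohomology.
Applying $j$ to $e^{i\omega}$ shows that $g$ preserves the orientation
precisely when $\rho_g$ preserves the positive cones. Note that
$\rho_{-g}=\rho_g$. We call $g$ \emph{ample} if $r>0$ and
$\rho_g(A)\cap A'\ne\emptyset$.

The first three steps show that ample isometries lift. The last two
reduce the general case to this one.

\medskip

{\bf 1st step.} Let $g$ be ample and $v:=g(0,0,1)$. We find a rational
class $H'\in\rho_g(A)\cap A'$ such that on a very general fibre $X'_t$
all semistable sheaves with vector $v$ are stable.

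The hyperplanes $D^\perp$ with $D\in\frac1r{\rm NS}(X'_t)$ and
$-2r^2\le D^2<0$ are locally finite in the positive cone. Choose $H'$
outside all those that do not contain $V'$. The N\'eron--Severi groups
of very general fibres are identified by parallel transport, so one
choice works for all of them. Put $H:=\rho_g^{-1}(H')\in A$.

Suppose that a semistable sheaf with vector $v$ has several stable
factors, with vectors $v_i$. Equality of the reduced Hilbert
polynomials means
$$v_i=\lambda_iv+(0,D_i,0),\qquad D_i.H'=0,\qquad 1/r\le\lambda_i<1,$$
and here $rD_i$ is integral. As $\sum D_i=0$ and $v_i^2\ge-2$, we get
$$\sum D_i^2/\lambda_i=\sum v_i^2/\lambda_i\ge-2r^2.$$
Since $v$ is primitive, $D_i\ne0$. So $-2r^2\le D_i^2<0$ by the Hodge
index theorem.

By the choice of $H'$, the vector $(0,D_i,0)$ is orthogonal to all of
$N'$, and in particular to $v$. Hence $\langle v_i,v\rangle=0$ and
$v_i^2=D_i^2=-2$. Then $g^{-1}(v_i)=(0,D,s)$ for a $(-2)$-class
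$D\in{\rm NS}(X_t)$, and
$$D.H=\langle v_i,g(0,H,0)\rangle
=\lambda_i\langle(0,0,1),(0,H,0)\rangle=0.$$
This is impossible, for $H$ is ample.

\medskip

{\bf 2nd step.} For very general $t$ there is a unique flat family
$\ke_t$ of stable sheaves on $X'_t$, parametrized by $(X_t,\alpha)$,
that defines an equivalence inducing $g_t$.

Indeed, Theorem \ref{Yosh} gives an equivalence
$\Phi:\Db(M(v),\gamma)\cong\Db(X'_t,\alpha')$. The isometry
$g_0:=\Phi_*^{-1}\circ g_t$ preserves the orientation \cite{R} and
fixes $(0,0,1)$. So it induces a Hodge isometry
$H^2(X_t,\IZ)\cong H^2(M(v),\IZ)$ respecting the positive cones. By
(\ref{bruhat}) and example iv), the image of $H$ is nef. It is
orthogonal to no $(-2)$-class of type $(1,1)$, because $H$ is not.
Hence it is ample.

By the Global Torelli theorem and the first two steps of
\cite[Sect.\ 2]{HS2}, such a $g_0$ is induced by an isomorphism
$X_t\cong M(v)$ and the tensor product with a twisted line bundle.
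This proves existence.

Two families as above both identify $X_t$ with $M(v)$. They differ by
an automorphism of $X_t$ and a twist that together act trivially on
the Mukai lattice. The automorphism then acts trivially on $H^2$ and
is the identity. The twist is by a line bundle with ${\rm c}_1=0$,
which is trivial.

\medskip

{\bf 3rd step.} The $\ke_t$ are uncountably many points of the
relative moduli space of simple twisted sheaves on $X\times_CX'\to C$.
This algebraic space is a countable union of open subspaces of finite
type \cite{L}. So one of the $\ke_t$ extends to a family over a
connected curve $\widetilde U$ that is \'etale over $C$.

After shrinking $\widetilde U$, all members are flat families of
stable sheaves and define equivalences. Their actions on cohomology
vary flatly and agree with $g$ at one point, hence everywhere. By the
uniqueness in the second step, the members at two points of
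$\widetilde U$ over the same very general point of $C$ are isomorphic.

The classifying map thus descends to a $\IC(C)$-valued point of the
moduli space. As $\Br(\IC(C))=0$ by Tsen's theorem, this point comes
from a twisted sheaf $\ke$ over a dense open subset $U\subset C$. A
multiple of $H'$ is the restriction of a relatively ample line bundle,
so Proposition \ref{ext} applies. Hence $g$ lifts.

\medskip

{\bf 4th step.} Let $g_1$ be an automorphism of $\IH(X,\alpha)$ and
let $g_2:\IH(X,\alpha)\cong\IH(X',\alpha')$ be an isometry, both of
non-zero rank. We claim that there is an $\ell\in\Pic(X)$ such that
$$h:=g_2\circ e^\ell\circ g_1$$
is ample up to sign, and hence lifts.

In the notation of (\ref{bruhat}),
$$h=e^{a_2}\circ j_2\circ e^d\circ j_1\circ e^{-b_1},\qquad
d:=a_1+\ell-b_2.$$
So $r(h)=r_1r_2d^2/2$. Assume $d^2>0$. To compute $\rho_h$, note that
$j_1$ maps vectors of rank zero to vectors $(n,y,0)$, and that
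$$e^d(n,y,0)=(n,\ y+nd,\ y.d+nd^2/2).$$
The image of this vector under $j_2$ has rank zero exactly when
$n=-2(y.d)/d^2$. Then $y+nd$ is the reflection of $y$ in $d^\perp$.
Since $\rho_h$ preserves the positive cones, we find
$$\rho_h=\rho_{g_2}\circ\iota_d\circ\rho_{g_1},\qquad
\iota_d(y):=\frac{2(y.d)}{d^2}\,d-y.$$

Pick $y_1\in\rho_{g_1}(A)$ and $y_2\in\rho_{g_2}^{-1}(A')$ with
$y_1^2=y_2^2$. Then $\iota_{y_1+y_2}(y_1)=y_2$. Now $\iota_d$ only
depends on the direction of $d$, and these directions are dense as
$\ell$ runs through $\Pic(X)$. If the direction of $d$ is close to
that of $y_1+y_2$, then $d^2>0$ and $\rho_h(A)$ meets the open cone
$A'$. This proves the claim.

\medskip

{\bf 5th step.} Let $J(n,x,s):=(s,-x,n)$ and let $H\in A$ be rational.
For sufficiently divisible $k>0$, the unipotent isometry
$u:=J\circ e^{kH}\circ J$ preserves the lattice. It is then an
automorphism of $\IH(X,\alpha)$ of rank $k^2H^2/2\ne0$. The fourth
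step, with $(X',\alpha')=(X,\alpha)$ and $g_1=g_2=u$, produces an
automorphism $f$ of non-zero rank that lifts.

Let $g$ be any isometry of non-zero rank. By the fourth step
$g\circ e^\ell\circ f$ lifts for some $\ell$. As $e^\ell$ and $f$
lift, so does $g$.

Finally, let $g$ be arbitrary and write $f(0,0,1)=r(f)e^a$. Then
$$r(g\circ e^\ell\circ f)
=-r(f)\,\langle e^{a+\ell},g^{-1}(0,0,1)\rangle.$$
The vectors $e^{a+\ell}$ with $\ell\in\Pic(X)$ span $N$, which is
non-degenerate and contains $g^{-1}(0,0,1)$. So this rank is non-zero
for some $\ell$. Then $g\circ e^\ell\circ f$ lifts, and hence so does
$g$. This completes the proof of Theorem \ref{main}.\qed

\section{The canonical bundle and the various consequences}\label{Compl}

{\bf 1.} We have used that $\omega_X$ is a pull-back from $C$. This is
clear for Calabi--Yau threefolds and Kulikov models. In general, write
a fibre as $X_t=mF$ with $m$ maximal. A vertical nef divisor is
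locally a multiple of $F$ by Zariski's lemma, so
$\omega_X\cong\ko(kF)$ near $X_t$.

Near $X_t$, the \'etale cyclic cover defined by $\ko(F)$ is a K3
fibration with trivial canonical bundle. By \cite{Ko1} all
$R^i\pi_*\ko(jF)$ are therefore locally free, and they vanish for
$i=1$. Hence $H^1(F,\ko_F)=0$. Now $2=\chi(\ko_{X_t})=m\chi(\ko_F)$,
so $m\le2$. If $m=2$, then $\chi(\ko_F)=1$ and $H^2(F,\ko_F)=0$. So
$\omega_F\cong\ko_F((k+1)F)$ is non-trivial, and $k$ is even. In both
cases $\omega_X$ is trivial near $X_t$.

\medskip

{\bf 2.} In Corollary \ref{crit}, i) implies ii) by base change. An
equivalence of the generic fibres is of Fourier--Mukai type \cite{CS},
so it spreads out over a dense open subset of $C$. It induces an
isometry of variations of Hodge structures, which preserves the
orientation by \cite{R}. This gives iii). Conversely, an isometry as
in iii) is an isomorphism of local systems that respects the Hodge
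structures at one point. It then does so everywhere by the theorem of
the fixed part \cite{Sch}, and Theorem \ref{main} yields i).

For the assertion on autoequivalences, let $N_\IZ$ be the lattice of
integral classes in $N$. It has signature $(2,\rho)$. An orientation
preserving isometry of $N_\IZ$ acting trivially on its discriminant
group extends by the identity on $N^\perp$ to an automorphism of
$\IH(X,\alpha)$. By the theorem, all of these lift.

\medskip

{\bf 3.} One direction of Corollary \ref{kod} is Theorem \ref{main}.
For the other, let $\kp$ be the kernel of an equivalence
$\Db(X)\cong\Db(X')$. Then $X'$ is a minimal threefold of Kodaira
dimension one \cite{Ka}. By \cite{T}, the equivalence identifies the
bases of the Iitaka fibrations, and $\kp$ is supported on
$X\times_CX'$. Moreover, for general $t$ the restriction of $\kp$ to
$X_t\times X'$ is the direct image of the kernel of an equivalence
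$\Db(X_t)\cong\Db(X'_t)$.

So $X'_t$ is a K3 surface, and we obtain Hodge isometries $g_t$ that
preserve the orientation \cite{HMS}. They only depend on the class of
$\kp$ in the Grothendieck group of coherent sheaves on $X\times_CX'$.
Hence they vary flatly with $t$ and define the required isometry
$\IH(X)\cong\IH(X')$.

\end{document}
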